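\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\LO}{\Lambda_{\mathcal{O}}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Tam}{\mathrm{Tam}}
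\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Fine Selmer groups and signed $p$-adic $L$-functions]{On fine Selmer groups and the ideal generated by signed and chromatic $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve with good supersingular reduction at an odd prime $p$. Assuming Kato's main conjecture, Lei and Sujatha compared the irreducible factors of the characteristic power series $F_1$ of the dual fine Selmer group with those of the greatest common divisor $F_2$ of the two signed (or chromatic) $p$-adic $L$-functions. We refine this to a comparison of ideals. It bounds the multiplicities, and it gives an exact formula for the order of the fine Selmer group whenever that group is finite. Under the same hypothesis, and for every such $E$ and $p$, we then prove that $F_1=F_2$ for $100\%$ of the twists of $E$ by characters of order dividing $p^m$ that are trivial at $p$ and ramified only at Taylor--Wiles primes.
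\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $\QQ_\cyc/\QQ$ is the cyclotomic $\Zp$-extension and $\gamma$ is a topological generator of its Galois group $\Gamma$. We put $X=\gamma-1$ and $\Lambda=\Zp[[\Gamma]]=\Zp[[X]]$, and $\iota$ denotes the involution $\gamma\mapsto\gamma^{-1}$. Characteristic power series and greatest common divisors are taken up to units.

Fix an elliptic curve $E/\QQ$ with good supersingular reduction at $p$, and let $T$ be its Tate module. By Kato \cite{kato}, the dual fine Selmer group
\[
Y=\Sel_0(E/\QQ_\cyc)^\vee
\]
is a torsion $\Lambda$-module. Let $F_1$ be its characteristic power series. Conjecture~A of Coates--Sujatha \cite{CS} asserts that $p\nmid F_1$. For a given $E$, Geng and Zhai \cite[Theorem 1.3]{GZ} have proved it for all but finitely many $p$.

On the analytic side we have Pollack's $L_p^\pm$ if $a_p(E)=0$ \cite{pollack,kobayashi}, and Sprung's $L_p^{\sharp/\flat}$ otherwise \cite{sprung}. We write $L_p^\circ,L_p^\bullet\in\Lambda$ for the relevant pair and set
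\[
F_2=\gcd(L_p^\circ,L_p^\bullet).
\]
The two sides are connected by Kato's main conjecture
\begin{equation}\label{Ka}\tag{Ka}
\Char_\Lambda\big(\HIw(\QQ,T)/\Lambda z_{\mathrm{Kato}}\big)\stackrel{?}{=}(F_1).
\end{equation}
It is known when $E$ has complex multiplication \cite{PR} and when $E$ is semistable \cite[Theorem A]{CLW}.

Greenberg and Kurihara--Pollack proposed formulae for $F_1$ and (when $a_p(E)=0$) for $F_2$ in terms of Mordell--Weil ranks; see \cite[Problems 0.7 and 3.2]{KP}. Lei and Sujatha \cite{LS} noted that together these would give
\begin{equation}\label{eq:conj}
F_2\stackrel{?}{=}X^\delta F_1\quad\text{with }\delta\in\{0,1\}.
\end{equation}
Their main theorem assumes \eqref{Ka} and $L_p^\circ L_p^\bullet\neq0$, and states that an irreducible $f$ prime to $X$ divides $F_2$ if and only if it divides $F_1$. Lei and Lim \cite[\S4.2]{LL} pointed out that the proof requires $(f)=(f^\iota)$. They showed, for modular forms and under a further hypothesis at the bad primes, that for general $f$ one should replace $F_1$ by $F_1F_1^\iota$.

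These comparisons do not give the multiplicity in $F_2$ of a factor of $F_1$. They also do not see the size of $Y$ when it is finite, as it is expected to be whenever $E(\QQ_\cyc)$ has rank at most one. This leads to the following question.

\begin{question}
How much of $Y$, beyond the prime factors of $F_1$, do $L_p^\circ$ and $L_p^\bullet$ detect? Does \eqref{eq:conj} hold at least generically?
\end{question}

The image of the pair of Coleman maps is defined by one relation $a^\circ g(0)+a^\bullet h(0)=0$, where $a^\circ,a^\bullet\in\Zp$ are not both divisible by $p$ (see \S\ref{S:zeta}). We may therefore define
\[
L_p^\natural=(a^\circ L_p^\circ+a^\bullet L_p^\bullet)/X\in\Lambda,\qquad \fL=(L_p^\circ,L_p^\bullet,L_p^\natural)\subset\Lambda .
\]
Let $\Tam$ be the $p$-part of the product of the Tamagawa numbers of $E$ over $\QQ_\cyc$. In \S\ref{S:zeta} we define a module $Y^+$ containing $Y$ with index $\Tam$. Let $\fF$ be its Fitting ideal, and let $F_{\min}$ be the least common multiple of the elementary divisors of $Y$, so that $F_{\min}\mid F_1$.

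\begin{theorem}\label{thm:A}
Assume \eqref{Ka}.
\begin{enumerate}[(a)]
\item We have $\fF\,\fF^\iota\subset\fL\subset\fF\cap\fF^\iota$.
\item There is $\delta\in\{0,1\}$ such that
\[
\operatorname{lcm}(F_1,F_1^\iota)\ \big|\ X^{-\delta}F_2\ \big|\ F_1F_{\min}^\iota .
\]
\item The module $Y$ is finite if and only if $\fL$ has finite index in $\Lambda$. In that case $Y\cong\fF^\iota/\fL$ and
\[
[\Lambda:\fL]=\Tam\cdot\big|\Sel_0(E/\QQ_\cyc)\big|^2 .
\]
\end{enumerate}
\end{theorem}

Part (b) contains the theorem of \cite{LS} in its corrected form, without the non-vanishing hypothesis or the local hypothesis of \cite{LL}. For example, it gives $\mu(Y)\le\min\{\mu(L_p^\circ),\mu(L_p^\bullet)\}\le2\mu(Y)$.

Our second result gives the exact equality \eqref{eq:conj} for almost all members of a family of twists. Let $\cP$ be the set of good primes $\ell\equiv1\pmod p$ with $a_\ell(E)\not\equiv2\pmod p$, called Taylor--Wiles primes in \cite{KN}. Fix $m\ge1$ and a primitive $p^m$-th root of unity $\zeta$. Put $\cO=\Zp[\zeta]$, $\pi=\zeta-\zeta^{-1}$ and $\LO=\cO[[X]]$. Let $\cX_m$ be the set of primitive Dirichlet characters $\chi$ with $\chi^{p^m}=1$ and $\chi(p)=1$ whose conductor is a product of primes in $\cP$. We order $\cX_m$ by conductor. Each $\chi\in\cX_m$ gives twisted elements $F_1(\chi)$, $L_p^{\circ/\bullet}(\chi)$ and $F_2(\chi)$ of $\LO$. Let $c$ be the number of elementary divisors of $Y$ that are powers of $p$, so that Conjecture~A says $c=0$.

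\begin{theorem}\label{thm:B}
For $\chi$ in a subset of $\cX_m$ of density one, $F_1(\chi)=\pi^c$. If \eqref{Ka} holds for $E$, then
\[
F_2(\chi)=F_1(\chi)
\]
for all $\chi$ in this subset.
\end{theorem}

No supersingular odd prime is excluded. Nothing is assumed about $\mu$-invariants, Tamagawa numbers, the Galois image or the main conjectures of the twists. The hypothesis \eqref{Ka} is also necessary for the equality, by Proposition~\ref{pro:Ka}. We obtain an analytic reformulation of two conjectures on $E$ itself.

\begin{corollary}\label{cor}
The following are equivalent.
\begin{enumerate}[(i)]
\item Both \eqref{Ka} and Conjecture~A hold for $E$ at $p$.
\item $L_p^\circ(\chi)$ and $L_p^\bullet(\chi)$ are coprime for at least one $\chi\in\cX_m$.
\item They are coprime for a density one set of $\chi\in\cX_m$.
\end{enumerate}
\end{corollary}

We do not prove \eqref{eq:conj} for the untwisted curve, and our method does not remove the restriction to $\cP$ in Theorem~\ref{thm:B}.

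Both proofs describe global cohomology as a Lagrangian in local cohomology. This viewpoint comes from Mazur--Rubin \cite{MR} and Poonen--Rains \cite{PoR}. The upper bound in Theorem~\ref{thm:A}(b) rests on a form of Wingberg's duality \cite{win}, as does the proof in \cite{LS}. Part (c) is a counterpart of the codimension two formulae of \cite{BCG,LP,kataoka2}. Twists ramified in $\cP$ were used to prove non-vanishing of $L$-values by Kriz and Nordentoft \cite{KN}. The idea of controlling iterated differences in a twist family by Frobenius elements is due to Smith \cite{smith}, and Proposition~\ref{pro:Ka} uses auxiliary primes in the manner of Taylor and Wiles.

\subsection*{Outline of the article}
Section~\ref{S:prelim} sets up the Lagrangian description. Theorem~\ref{thm:A} is proved in Section~\ref{S:A}, and Theorem~\ref{thm:B} and its corollary in Section~\ref{S:B}. Section~\ref{S:ex} contains an example.

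\section{Notation and preliminary results}\label{S:prelim}

\subsection{Generalities on Hermitian modules}
Let $(R,\fm)$ be a complete Noetherian local ring with residue field $\Fp$ and an involution $\iota$. On group rings and on $\cO$, the involution inverts group elements and $\zeta$. We write $B^*$ for the conjugate transpose of a matrix $B$. Hermitian forms are linear in the first variable. A \emph{Lagrangian} is an isotropic direct summand of half rank. The \emph{content} of an element of a free module is the ideal generated by its coordinates.

\begin{lemma}\label{lem:herm}
Let $V$ be a free $R$-module with a perfect Hermitian form, and let $\bar L$ be a Lagrangian of $V/\fm V$. There is an identification $V=R^s\oplus R^s$ such that $\bar L=\Fp^s\oplus0$ and $\langle(x,x'),(y,y')\rangle=y'^*x+y^*x'$. The Lagrangians lifting $\bar L$ are the graphs $\{(x,Bx)\}$ with $B\in M_s(\fm)$ and $B^*=-B$.
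\end{lemma}
\begin{proof}
Lift a hyperbolic basis adapted to $\bar L$. The Gram matrix is $J(1+Q)$, where $J$ is the hyperbolic matrix and $Q\equiv0\bmod\fm$ is self-adjoint for $J$. Change basis by $(1+Q)^{-1/2}$. The last assertion is then immediate.
\end{proof}

\subsection{Galois cohomology}
Fix decomposition groups $G_v\subset G_\QQ$. As $p$ is odd, the real place plays no role. The image of $G_p$ on $E[p]$ is the normalizer of a non-split Cartan subgroup \cite[Proposition 12]{serre}. It has order prime to $p$, acts absolutely irreducibly and contains $-1$.

\begin{lemma}\label{lem:sigma}
Let $\cK$ be a finite $p$-extension of $\QQ(\mu_p)$ that is Galois over $\QQ$. Then $\Gal(\cK(E[p])/\QQ)$ has a central element $\sigma$ that is trivial on $\cK$ and acts as $-1$ on $E[p]$. Hence this group has no cohomology with values in an $\Fp$-module on which $\sigma=-1$.
\end{lemma}
\begin{proof}
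An element acting as $-1$ on $E[p]$ fixes $\mu_p$. Raise it to a large power of $p$.
\end{proof}

For a finite set of primes $S$, let $G_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$ and $\infty$. By the lemma and Chebotarev's theorem, a non-zero class in $H^1(\QQ,E[p])$ is non-zero at some prime that splits in $\QQ(E[p])$. So we can fix $S$, containing $p$ and the bad primes and disjoint from $\cP$, such that
\[
H^1(G_S,E[p])\longrightarrow\bigoplus_{v\in S}H^1(\QQ_v,E[p])
\]
is injective. By Poitou--Tate duality, its image $\bar L$ is a Lagrangian, and localization is an isomorphism on $H^2$. For $\ell\in\cP$ all the groups $H^i(\QQ_\ell,E[p])$ vanish. Adding such primes to $S$ therefore does not change the global cohomology of a module whose composition factors are all $E[p]$.

The letter $n$ denotes a squarefree product of primes in $\cP$. Regard $\Delta_n=(\ZZ/n)^\times\otimes\ZZ/p^m$ as a quotient of $G_\QQ$ and put $R_n=\Lambda[\Delta_n]$. For an $R_n$-algebra $R$ as in \S2.1, let $T_R=T\otimes R$, where $G_\QQ$ acts on $R$ through the inverse of the tautological character. Write $\RG(T_R)$ for its global cohomology complex with ramification allowed at $S$ and $n$. We use the following facts from \cite[Chapters 3--5]{nekovar}. The global and local complexes are perfect and commute with derived tensor products over $R$. Cup product and the Weil pairing give a perfect pairing on each local complex, which is Hermitian up to homotopy. The sum of the local pairings vanishes on $\RG(T_R)$ in the derived category.

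The local complexes at $v\in S$ come by base change from $R_\loc=\Lambda[(\ZZ/p^m)^S]$, where the $v$-th generator maps to $\mathrm{Frob}_v\in\Delta_n$. Over $R_\loc$, represent each by a minimal free complex, that is, one whose differentials vanish modulo $\fm$. Write their direct sum as
\[
V^\bullet=\big[V^0\xrightarrow{d_0}V\xrightarrow{d}V^2\big],\qquad V=\bigoplus_{v\in S}V_v,
\]
with projections $\pr_v:V\to V_v$. The complex at $p$ is just $V_p$, of rank two. If $V^0$ has rank $r$, then $V^2$ has rank $r$ and $V$ has rank $2s$, where $s=r+1$.

Average the duality pairing with its conjugate transpose. By minimality, we obtain a perfect Hermitian form $\langle\ ,\ \rangle$ on $V$, for which the $V_v$ are orthogonal, and a perfect pairing between $V^0$ and $V^2$ for which $d$ and $d_0$ are adjoint. Thus
\[
\ker d=(d_0V^0)^\perp,
\]
and the functionals on $V$ that factor through $d$ are the $\langle\,\cdot\,,d_0w\rangle$ with $w\in V^0$. Fix coordinates on $V$ as in Lemma~\ref{lem:herm}. We keep this notation after base change.

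A \emph{model} over $R$ is a Lagrangian $L\subset V$ lifting $\bar L$ such that the inclusion of the subcomplex $[L\to V^2]$ into $V^\bullet$ represents the localization map of $\RG(T_R)$. We also call the matrix $B$ of $L$ a model. Models are preserved by base change.

\begin{proposition}\label{pro:model}
There is a model $B_1$ over $\Lambda$ that lifts to a model over $R_n$ for every $n$.
\end{proposition}
\begin{proof}
Represent localization over $R_n$ by a map $f:C\to V^\bullet$ with $C=[C^1\to C^2]$ minimal. By the choice of $S$, the map $f^2$ is an isomorphism and $f^1$ is a split injection with image lifting $\bar L$. The pull-back of the pairing to $C$ is null-homotopic. After symmetrizing the homotopy, we find $h:C^1\to V^0$ such that
\[
\langle fx,fy\rangle=\langle d_0hx,fy\rangle+\langle fx,d_0hy\rangle\qquad(x,y\in C^1).
\]
Since $d_0V^0$ is isotropic, so is the image of $f^1-d_0h$. This image is a model.

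The models over $R_n$ are exactly the isotropic images $f'(C^1)$ with $f'$ homotopic to $f$, so they form a compact set. As $n$ varies, their reductions to $\Lambda$ form a filtered family of non-empty compact sets. Take $B_1$ in the intersection.
\end{proof}

\subsection{Selmer groups, zeta elements and Coleman maps}\label{S:zeta}
A character $\chi\in\cX_m$ of conductor $n$ makes $R=\LO$ an $R_n$-algebra. For $\chi=1$ we also allow $R=\Lambda$. Define
\[
Y_\chi=\ker\Big(H^2(T_R)\longrightarrow H^2_\loc:=\bigoplus_{v\in S}H^2(\QQ_v,T_R)\Big).
\]
The displayed map is surjective. By Poitou--Tate duality, $Y_\chi$ is dual to the fine Selmer group of $E[p^\infty]\otimes\chi$ over $\QQ_\cyc$, and for $R=\Lambda$ it is $Y$. Let $Y_\chi^+$ be the preimage of the maximal finite submodule of $H^2_\loc$.

Since $\chi$ is trivial locally over $\QQ_\cyc$ at the places $w$ above $S$, the $\cO$-module $H^2_\loc$ is dual to $\bigoplus_wE(\QQ_{\cyc,w})[p^\infty]\otimes\cO$. So it is finitely generated over $\cO$, of rank independent of $\chi$. For $w\nmid p$, the group of points on the identity component is $p$-divisible. Hence $E(\QQ_{\cyc,w})[p^\infty]$ modulo its divisible part is the $p$-part of the group of rational components. This shows that $[Y^+:Y]=\Tam$.

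We need three known results.

\begin{enumerate}[(Z1)]
\item Since $E[p]$ is irreducible, Kato's Euler system gives integral classes $z_n\in H^1(T_{R_n})$, normalized by the N\'eron period, with $z_1=z_{\mathrm{Kato}}$ (see \cite{kato} and \cite[Theorem 6.1]{kataoka1}). They are compatible as $m$ varies, and $z_{n\ell}$ maps to $z_n$ times the Euler factor at $\ell$. This factor is congruent to $2-a_\ell(E)$ modulo $\fm$, so it is a unit. For $\chi$ of conductor $n$, let $z_\chi$ be the image of $z_n$.

\item By \cite[Theorems 12.4 and 12.5]{kato} for the twisted newform, $Y_\chi$ and $H^1(T_R)/Rz_\chi$ are torsion. Moreover, if $F_1(\chi)$ is the characteristic power series of the first, then that of the second is $\Theta_\chi F_1(\chi)$ for some $\Theta_\chi\in\LO[1/p]$. Thus \eqref{Ka} says that $\Theta_1$ is a unit of $\LO$.

\item The map $(\Col^\circ,\Col^\bullet):\HIw(\QQ_p,T)\to\Lambda^2$ is injective with cokernel $\Lambda/X$, and it sends $\loc_p(z_{\mathrm{Kato}})$ to $(L_p^\circ,L_p^\bullet)$ (see \cite[Proposition 1.2]{KP} and \cite[\S3]{LS}).
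\end{enumerate}

The constants $a^\circ,a^\bullet$ of the introduction come from (Z3). As $\chi(p)=1$, we have $V_p=\HIw(\QQ_p,T)\otimes\cO$. We put $L_p^\star(\chi)=\Col^\star(\loc_pz_\chi)$ for $\star\in\{\circ,\bullet\}$ and let $F_2(\chi)$ be their greatest common divisor.

Complete $(a^\circ,a^\bullet)$ by a row $(b^\circ,b^\bullet)$ to a matrix in $\mathrm{GL}_2(\Zp)$. The functionals $(a^\circ\Col^\circ+a^\bullet\Col^\bullet)/X$ and $b^\circ\Col^\circ+b^\bullet\Col^\bullet$ are then dual to a basis $e_1,e_2$ of $V_p$. Hence $\fL$ is the content of $\loc_p(z_{\mathrm{Kato}})$, and for $x=x_1e_1+x_2e_2$ we have an equality of ideals
\begin{equation}\label{eq:col}
(\Col^\circ x,\Col^\bullet x)=(Xx_1,x_2).
\end{equation}

\section{Proof of Theorem~\ref{thm:A}}\label{S:A}

We work over $R=\Lambda$, or over $R=\LO$ with a fixed $\chi\in\cX_m$, which we omit from the notation. Let $L$ be a model. For a free module $P$, write $P^\dagger$ for the module of conjugate-linear functionals on $P$.

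Write $\ker d=V_p\oplus Z$ with $Z\subset\bigoplus_{v\ne p}V_v$. The module $Z$ is reflexive, hence free. As $H^2_\loc$ is torsion, $Z$ has rank $r$ and is the saturation of $d_0V^0$. So $Z^\perp=V_p\oplus Z$, and $d$ factors as
\[
V\longrightarrow Z^\dagger\hookrightarrow V^2 .
\]
The first map has finite cokernel, because $Z$ is a direct summand of $V$ at each prime of height one. The cokernel of the second has projective dimension at most one, so it has no non-zero finite submodule. Therefore
\[
Y=V/(L+V_p+Z),\qquad Y^+=\coker(L\to Z^\dagger).
\]

The map $L\to Z^\dagger$ is given by an $r\times(r+1)$ matrix. Its kernel $H^1(T_R)$ is generated by a vector $u$ with coprime coordinates. The vector $\kappa\in L$ of signed maximal minors has content $\fF$, and we may take $\kappa=F_1u$. By (Z2), the zeta element is $\Theta\kappa$ up to a unit.

Fix bases of $L$, $Z$ and $V$. For $x\in V$, let $D(x)=\det(L,Z,x)$ be the determinant of the first two bases followed by $x$, and put $D_j=D(e_j)$.

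\begin{proposition}\label{pro:ideal}
Let $\fa=(D_1,D_2)$. Up to a unit, $\pr_p\kappa=D_2e_1-D_1e_2$. Moreover $D(V)=\fF^\iota$ and
\[
\fF\,\fF^\iota\subset\fa\subset\fF\cap\fF^\iota .
\]
\end{proposition}
\begin{proof}
Consider two alternating $r$-linear forms on $V$. One is $\det(x_1,\dots,x_r,Z,e_1,e_2)$, and the other is the determinant of the images of the $x_i$ in $Z^\dagger$. Both factor through $V/(V_p+Z)$, and at every prime of height one each generates the dual of its top exterior power. So they agree up to a unit. Cramer's rule, applied to the bases of $L$ and $Z$ together with $e_1,e_2$, now shows that a unit multiple of $\kappa$ is congruent to $D_2e_1-D_1e_2$ modulo $Z$. This proves the first claim and the inclusion $\fa\subset\fF$.

The ideal $D(V)$ is generated by the maximal minors of $Z\to V/L=L^\dagger$. This map is the conjugate transpose of $L\to Z^\dagger$. Hence $\fa\subset D(V)=\fF^\iota$.

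Finally, let $\varphi:L\to R$ be linear and non-zero, and let $\omega\in\bigwedge^rL$ be the contraction by $\varphi$ of the basis of $\bigwedge^{r+1}L$. Define an $R$-valued form on $V$ by $[x,y]=\det(\omega,Z,x,y)$. Since $\omega$ is decomposable over the fraction field, we have the Pl\"ucker relation
\[
[l,x][e_1,e_2]=[l,e_1][x,e_2]-[l,e_2][x,e_1].
\]
For $l\in L$ we have $[l,y]=\pm\varphi(l)D(y)$, and $[e_1,e_2]$ is a unit times $\varphi(\kappa)$. Choose $l$ with $\varphi(l)\neq0$ and cancel $\varphi(l)$. This gives $D(x)\varphi(\kappa)\in\fa$. These products generate $\fF^\iota\fF$.
\end{proof}

Together with \eqref{eq:col}, the proposition gives, without any hypothesis,
\begin{equation}\label{eq:LD}
(L_p^\circ,L_p^\bullet)=\Theta\cdot(D_1,XD_2).
\end{equation}
Now take $R=\Lambda$ and assume \eqref{Ka}. Then $\fL=\fa$, which proves (a).

Let $G$ be the greatest common divisor of the coordinates of $\pr_pu$. Then $\gcd(D_1,D_2)=F_1G$. By (a), this is non-zero and divisible by both $F_1$ and $F_1^\iota$. By \eqref{eq:LD}, $F_2=X^\delta F_1G$ with $\delta\in\{0,1\}$. Put
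\[
\mathfrak X=V/(L+Z)=\coker(Z\to L^\dagger).
\]
This module has rank one, and by transposition its torsion submodule has the same elementary divisors as $Y^\iota$. Since $V_p\cap(L+Z)=R\,\pr_pu$, the class of $\pr_pu/G$ in $\mathfrak X$ has annihilator $(G)$. Hence $G\mid F_{\min}^\iota$, which proves (b).

The first assertion of (c) follows from (a). Suppose that $Y$ is finite. The torsion submodule of $\mathfrak X$ is then finite, and so it is zero, as $\mathfrak X$ has projective dimension at most one. Thus $D$ induces an isomorphism $\mathfrak X\cong\fF^\iota$. Dividing by the image of $V_p$ gives $Y\cong\fF^\iota/\fL$. We also obtain a free resolution
\[
0\to Z\to L^\dagger\to\Lambda\to\Lambda/\fF^\iota\to0,
\]
which shows that $\mathrm{Ext}^2_\Lambda(\Lambda/\fF^\iota,\Lambda)\cong(Y^+)^\iota$. The functor $\mathrm{Ext}^2_\Lambda(-,\Lambda)$ preserves the order of finite modules. Therefore
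\[
[\Lambda:\fL]=[\Lambda:\fF^\iota]\,[\fF^\iota:\fL]=|Y^+|\,|Y|=\Tam\cdot|Y|^2 .
\]
This completes the proof of Theorem~\ref{thm:A}.

\section{Proof of Theorem~\ref{thm:B}}\label{S:B}

We shall see that the conclusion holds for almost every Lagrangian congruent to $B_1$, and that the Lagrangians attached to $\cX_m$ can be made to equidistribute. Put $\Omega=\Fp[[X]]$ and $\KK=\Fp((X))$. Since $H^2_\loc\otimes\KK=0$, the map $d$ is surjective and $d_0$ is injective over $\KK$. Moreover, for every $\chi$ and every model $L$,
\begin{equation}\label{eq:c}
\dim_\KK Y_\chi\otimes\KK=\dim_\KK(V^2/dL)\otimes\KK=c .
\end{equation}
In particular, $\pi^c\mid F_1(\chi)$.

\subsection{First order variation}
Call an endomorphism of $V$ \emph{inessential} if it has the form
\begin{equation}\label{eq:A}
A=\sum_{v\in S}t_v\pr_v+d_0h+(d_0h)^\dagger,\qquad t_v\in\ZZ,\quad h\in\Hom(V,V^0),
\end{equation}
where $(d_0h)^\dagger$ is the adjoint. Such an $A$ is self-adjoint, and its last term vanishes on $\ker d$. We also call the Hermitian form $\langle Ax,y\rangle$ on a Lagrangian inessential.

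Fix $M\ge1$ and a squarefree product $n_0$ of primes in $\cP$. Put $R_0=(\Omega/X^M)[\Delta_{n_0}]$ and $S_0=S\cup\{v\mid n_0\}$. Let $\cK$ be generated by $\mu_{p^m}$, the $p^m$-th roots of the primes in $S_0$, and the field cut out by $G_\QQ\to R_0^\times$. Let $\cK_0=\cK(E[p])$. For $i=1,2$, let $\cK_i$ be the maximal elementary abelian $p$-extension of $\cK_{i-1}$ unramified outside $S_0$. Let $\cC\subset\Gal(\cK_2/\QQ)$ be the finite set of lifts of the element $\sigma$ of Lemma~\ref{lem:sigma}.

A \emph{full system} for $(M,n_0)$ is a family of distinct primes $\ell_g\notin S_0$, indexed by $g\in\cC$, such that $g$ is a Frobenius element at $\ell_g$. Each such prime $\ell$ lies in $\cP$ and is $1$ modulo $p^m$, and $G_v\to\Delta_\ell$ is trivial for all $v\in S_0$. Choose surjections $\psi_\ell:\Delta_\ell\to\Fp$.

Let $n$ be divisible by $n_0$ and by the primes of a full system, and let $B$ be a model over $R_n$. Let $B_0$ be its image over $R_0$, with graph $L_0$. We identify Hermitian forms on $L_0$ with Hermitian matrices. Let $\epsilon^2=0$ and $\epsilon^\iota=-\epsilon$. For $\psi=\sum x_\ell\psi_\ell$ with $x_\ell\in\Fp$, define $R_n\to R_0[\epsilon]$ by sending $\tau\in\Delta_{n/n_0}$ to $1+\psi(\tau)\epsilon$. The image of $B$ is
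\[
B_0+\epsilon\sum x_\ell\beta_\ell
\]
for certain Hermitian matrices $\beta_\ell$ over $R_0$. The local complex over $R_0[\epsilon]$ is the constant extension of the one over $R_0$. A direct calculation shows that, for $A$ self-adjoint, $(1+\epsilon A)L_0[\epsilon]$ has matrix $B_0+\epsilon\beta$, where $\beta$ is the form $\langle Ax,y\rangle$ on $L_0$.

\begin{proposition}\label{pro:span}
The $\beta_\ell$ and the inessential forms span all Hermitian forms on $L_0$ over $\Fp$.
\end{proposition}
\begin{proof}
\emph{Step 1: the universal class.} Let $H$ be the quotient of $\Hom_{R_0}(L_0,R_0)$ by the functionals that factor through $d$. For every finite $R_0$-module $N$,
\[
H^1(G_{S_0},E[p]\otimes N)=\ker(L_0\otimes N\to V^2\otimes N)=\Hom_{R_0}(H,N).
\]
Put $W=E[p]\otimes H$. The identity of $H$ corresponds to an element $x_H\in L_0\otimes H$ and to the class of a cocycle $\xi:G_{S_0}\to W$.

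We claim that $\xi(G_{\cK_0})=W$. The kernel of $G_p\to R_0^\times$ has the same image on $E[p]$ as $G_p$, and this image spans $\mathrm{End}(E[p])$. Hence $\Fp[G_\QQ]$ surjects onto $\mathrm{End}(E[p])\otimes R_0$. The $G_\QQ$-submodule $\xi(G_{\cK_0})$ is therefore $E[p]\otimes H'$ for a submodule $H'\subset H$. By Lemma~\ref{lem:sigma} and inflation-restriction, the class of $\xi$ vanishes modulo $H'$. That class is the projection $H\to H/H'$, so $H'=H$.

\emph{Step 2: the dual space.} Let $\mathcal Q$ be the $\Fp$-dual of the space of Hermitian forms modulo inessential ones. Sesquilinear forms on $L_0$ are sums of products $\varphi(x)\varphi'(y)^\iota$ of functionals. So a functional on Hermitian forms that kills the forms \eqref{eq:A} with all $t_v=0$ is the same as a symmetric $\Fp$-bilinear form $q$ on $H$ satisfying $q(ah,h')=q(h,a^\iota h')$ for $a\in R_0$.

Together with the Weil pairing, $q$ gives an alternating equivariant pairing $\{\ ,\ \}:W\times W\to\mu_p$, which we write additively and use for cup products. Evaluating the local pairing at $x_H$ shows that $q$ sends the form $\langle\pr_vx,y\rangle$ to $\pm\inv_v(\xi\cup\xi)$. Thus $\mathcal Q$ consists of those $q$ for which $\xi\cup\xi$ is locally trivial on $S$. It is always trivial at $v\mid n_0$, where $W$ has no cohomology. The group $H^2(G_{S_0},\mu_p)$ injects into the sum of the local Brauer groups. So for $q\in\mathcal Q$ we can write
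\[
\xi\cup\xi=\partial\nu_q,
\]
where $\partial$ is the coboundary and the cochain $\nu_q:G_{S_0}\to\mu_p$ is chosen linearly in $q$.

The cocycle $\xi$ vanishes on $G_{\cK_1}$. Hence $\nu_q$ is a homomorphism there, and it factors through $\Gal(\cK_2/\QQ)$. For $g_0\in\cC$ and $g_1,g_2\in G_{\cK_0}$, the equation for $\nu_q$ gives
\[
\nu_q(g_0g_1g_2)-\nu_q(g_0g_2g_1)=-2\{\xi(g_1),\xi(g_2)\}.
\]
By Step 1, the linear map $q\mapsto(\nu_q(g))_{g\in\cC}$ is therefore injective.

\emph{Step 3: reciprocity.} Suppose that $\sum x_\ell\beta_\ell$ is the inessential form attached to $A$, and put $\psi=\sum x_\ell\psi_\ell$. The model over $R_0[\epsilon]$ is then $(1+\epsilon A)L_0[\epsilon]$, and $(1+\epsilon A)x_H$ is killed by $d$. This element gives a global cocycle $\xi+\epsilon\xi'$ lifting $\xi$. It satisfies $\partial\xi'=\psi\cup\xi$, and $\xi'$ is cohomologous to $t_v\xi$ on $G_v$ for each $v\in S$. For $q\in\mathcal Q$, the cochain
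\[
\eta=\xi'\cup\xi+\psi\cup\nu_q
\]
is a $2$-cocycle with values in $\mu_p$. Its invariant at $v\in S$ is $t_v\inv_v(\xi\cup\xi)=0$. Its invariant at $v\mid n_0$ is zero too, because there $\psi=0$ and $\xi$ is a coboundary.

At $\ell=\ell_g$, use a decomposition group with Frobenius $g$. On it, $\xi=\partial w$ for some $w\in W$, and the cocycle $\xi'+\psi\cup w$ is a coboundary. So $\eta$ is locally cohomologous to $\psi\cup(\nu_q-w\cup\xi)$. The second factor is an unramified cocycle. Its value at $g$ is $\nu_q(g)$, since $\xi(g)=-2w$. Hence
\[
\inv_\ell(\eta)=x_\ell\,j_\ell(\nu_q(g))
\]
for an isomorphism $j_\ell:\mu_p\to\Fp$ independent of $q$ and $\psi$. All other invariants vanish, so
\[
\sum_{g\in\cC}x_{\ell_g}\,j_{\ell_g}(\nu_q(g))=0\qquad\text{for all }q\in\mathcal Q.
\]
By Step 2, these are $\dim\mathcal Q$ independent conditions on $(x_\ell)$. The map sending $(x_\ell)$ to $\sum x_\ell\beta_\ell$ modulo inessential forms thus has rank at least $\dim\mathcal Q$, and so it is surjective.
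\end{proof}

\subsection{The main conjecture for the twists}

\begin{proposition}\label{pro:Ka}
For every $\chi\in\cX_m$ we have $\Theta_\chi\in\LO$, and $\Theta_\chi$ is a unit if and only if \eqref{Ka} holds for $E$.
\end{proposition}
\begin{proof}
Let $n$ be the conductor of $\chi$, and let $\kappa_n$ be the vector of signed maximal minors of $d:L\to V^2$ for a model over $R_n$. The ring $\mathcal R=\Lambda_{(p)}[\Delta_n]$ is local with residue field $\KK$. We claim that
\begin{equation}\label{eq:claim}
z_n\in\mathcal R\kappa_n .
\end{equation}
After splitting off an acyclic summand, the complex over $\mathcal R$ is given by a $c\times(c+1)$ matrix $P$ with entries in the maximal ideal, and $\kappa_n$ is its vector of minors up to a unit. We may assume $c>0$. By Krull's intersection theorem, it suffices to prove \eqref{eq:claim} over $\mathcal A=\mathcal R/p^k$ for every $k$.

Let $y$ be a $c\times(c+1)$ matrix of variables. Over $\mathcal A[y]$ the matrix $P+y$ is generic, so its kernel is generated by its vector of minors \cite[Theorem A2.10]{eisenbud}. By Artin--Rees, there is $N\ge2$ such that
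\[
\mathrm{im}(P+y)\cap(y)^N\mathcal A[y]^c\subset(y)\,\mathrm{im}(P+y).
\]
Consequently, if $(P+y)\tilde z\equiv0\bmod(y)^N$, then $\tilde z(0)\in\mathcal A\kappa_n$.

Choose $m'\ge m$ such that $(1+t)^{p^{m'}}\equiv1\bmod(p^k,t^N)$. Use the constructions above with $m'$ in place of $m$. Take a full system for $(2,1)$ whose primes do not divide $n$. Let $n'$ be the product of $n$ and these primes, and take a model over $R_{n'}$. Its images over $\Omega[\epsilon]$ define forms $\beta_\ell$ on a Lagrangian $L_0$ over $\Omega$.

The fixed ring of $\iota$ on $\Omega$ is $\Omega^+=\Fp[[(\gamma-\gamma^{-1})^2]]$. By Proposition~\ref{pro:span} and Nakayama's lemma, the $\beta_\ell$ and the inessential forms generate the Hermitian forms over $\Omega^+$. So they span all sesquilinear forms over $\KK$.

Over $\KK$ we have $H^1=L_0\cap\ker d$, and $H^2$ is conjugate dual to $L_0\cap d_0V^0$. The derivative $H^1\to H^2$ of the differential in the direction $\psi_\ell$ is the restriction of $\beta_\ell$ to these two subspaces. Inessential forms restrict to zero. We can therefore select $c(c+1)$ of the primes whose derivatives form a basis of $\Hom_\KK(H^1,H^2)$.

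Map $R_{n'}$ to $\mathcal A[y]/(y)^N$ by sending generators of the selected groups $\Delta_\ell$ to the $1+y_{ij}$, and the other new groups to $1$. The resulting complex is given by a matrix $P(y)$ with $P(0)=P$. By our selection, the entries of $P(y)-P$ are a system of coordinates. After changing variables, $P(y)=P+y$. By (Z1), the image of $z_{n'}$ is a vector in its kernel whose value at $y=0$ is a unit times $z_n$. This proves \eqref{eq:claim}.

Write $z_n=\theta\kappa_n$ with $\theta\in\mathcal R$, and let $\chi'\in\{1,\chi\}$. Under $\chi'$, the vector $\kappa_n$ becomes $\mathcal E_{\chi'}\kappa$. Here $\kappa$ is as in Section~\ref{S:A}, and $\mathcal E_{\chi'}=\det(Z^\dagger\to V^2)$ is the characteristic power series of $H^2_\loc$. Hence $\Theta_{\chi'}=\chi'(\theta)\mathcal E_{\chi'}$ up to a unit of $\LO$. So $\Theta_{\chi'}$ is integral at $\pi$, and by (Z2) it lies in $\LO$. Modulo $\pi$, both $\chi'(\theta)$ and the $X$-adic valuation of $\mathcal E_{\chi'}$ are independent of $\chi'$ (see \S\ref{S:zeta}). Thus $\Theta_\chi$ is a unit if and only if $\Theta_1$ is.
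\end{proof}

\subsection{Generic Lagrangians}
The characters in $\cX_m$ induce only finitely many homomorphisms $R_\loc\to\LO$, which we call \emph{local types}. Fix one. It determines $V$, $Z$ and $e_1,e_2$. For any $W\in M_s(\LO)$, let $L_W$ be the graph of $B_1+\pi W$ and put
\[
D_j(W)=\det(L_W,Z,e_j),\qquad g_1=D_1/\pi^c,\qquad g_2=XD_2/\pi^c .
\]
Since $\pi^\iota=-\pi$, the module $L_W$ is Lagrangian exactly when $W$ lies in the compact group $\cH$ of Hermitian matrices. Call $W$ \emph{good} if $g_1(W)$ and $g_2(W)$ generate an ideal of finite index in $\LO$.

\begin{proposition}\label{pro:generic}
The $g_j$ are polynomials over $\LO$ in the entries of $W$. The good elements of $\cH$ form an open set of full Haar measure.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction modulo $\pi$.} Over $\KK$, all the $L_W$ reduce to one Lagrangian $L$. By \eqref{eq:c}, the space $L\cap(V_p+Z)$ has dimension $c+1$, and $L\cap Z=(L+V_p+Z)^\perp$ has dimension $c$. So $L\cap(Z+\KK e_j)$ has dimension at least $c$ for both $j$, with equality for some $j=j_0$.

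Write the matrix with columns $(Z,e_j)$ in square blocks $\binom{P'}{P''}$ and put $Q=P''-B_1P'$. Then $D_j(W)=\det(Q-\pi WP')$, and the corank of the reduction $\bar Q$ over $\KK$ is the dimension just considered. The Smith form of $Q$ at $(\pi)$ shows that $\pi^c$ divides the polynomial $D_j$. For $j=j_0$, it also shows that $D_j/\pi^c$ reduces to a non-zero multiple of the determinant of
\[
Q_1-WP':\ker\bar Q\longrightarrow\coker\bar Q,
\]
with $Q_1$ independent of $W$. As $P'$ is injective on $\ker\bar Q$, this is a non-zero polynomial.

The Hermitian matrices over $\Omega$ have an $\Omega^+$-basis that is a $\KK$-basis of $M_s(\KK)$. Hence
\[
U=\{W\in\cH:\pi\nmid g_{j_0}(W)\}
\]
is open of full measure. Goodness is an open condition on $M_s(\LO)$, by Nakayama's lemma.

\emph{Step 2: every $W_0\in U$ is a $p$-adic limit of good matrices, not necessarily Hermitian.} Work over the principal ideal domain $\LO[1/p]$. A vector $(x_1,x_2,\dots)$ in a free module of rank at least two can be made unimodular by an arbitrarily small perturbation. Indeed, we first make $x_1\ne0$, and then $x_2+t$ is prime to $x_1$ for all but finitely many $t\in\Zp$.

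Apply this to the basis vectors of $Z$ in turn, working modulo $L_{W_0}$ and the vectors already treated. The final quotient is free of rank one. Perturb $e_1$ and $e_2$ so that their images in it are coprime and the first is prime to $X$. The original $r+2$ vectors are part of a basis of $V[1/p]$. So these perturbations are induced by some $g\in\mathrm{GL}(V)$ congruent to $1$ modulo a high power of $p$. Then $g^{-1}L_{W_0}=L_W$ with $W$ close to $W_0$. The elements $g_1(W),g_2(W)$ are coprime in $\LO[1/p]$, and $\pi\nmid g_{j_0}(W)$. So $W$ is good.

\emph{Step 3: Fubini.} We have $pM_s(\LO)\subset\cH+\pi\cH$. By Step 2, there are $W_1,W_2\in\cH$ such that $W_0+pW_1+p\pi W_2$ is good. Choose an open subgroup $\cH'\subset\cH$ such that $W\in U$ and $W+pW_1+p\pi W_2$ is good for all $W\in W_0+\cH'$.

For such $W$, evaluate $g_1,g_2$ at $W+t_1W_1+t_2W_2$. By Weierstrass preparation, $\cO[[t_1,t_2,X]]/(g_{j_0})$ is finite free over $\cO[[t_1,t_2]]$. Let $\rho(t_1,t_2)$ be the determinant of multiplication by the other $g_j$ on this module. For $t_1,t_2\in\pi\cO$, the matrix is good if and only if $\rho(t_1,t_2)\ne0$. Since $\rho(p,p\pi)\neq0$, the series $\rho$ is non-zero, and its zeros in $(p^k\Zp)^2$ have measure zero for every $k\geq 1$. Take $k$ with $p^kW_1,p^kW_2\in\cH'$ and integrate over $W$. By translation invariance, almost every element of $W_0+\cH'$ is good. Countably many such cosets cover $U$.
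\end{proof}

Call $\chi$ \emph{good} if, for some model over $\LO$, the elements $D_1/\pi^c$ and $XD_2/\pi^c$ generate an ideal of finite index. We know that $\pi^c\mid F_1(\chi)\mid\gcd(D_1,D_2)$. So \eqref{eq:LD} gives
\begin{equation}\label{eq:good}
F_1(\chi)=\pi^c,\qquad F_2(\chi)=\Theta_\chi\pi^c\qquad\text{for good }\chi .
\end{equation}

\subsection{Equidistribution}
Let $\cP_0$ be the set of $\ell\in\cP$ such that $\ell\equiv1\bmod p^m$ and $G_v\to\Delta_\ell$ is trivial for all $v\in S$. It has positive density by Lemma~\ref{lem:sigma}. Call $n$ \emph{$(k_0,M,K)$-rich} if the following two conditions hold.
\begin{itemize}
\item It has at least $(k_0-1)K$ prime factors in $\cP_0$. Let $n_0$ be the product of the smallest $(k_0-1)K$ of them.
\item Its prime factors include $K$ disjoint full systems for $(M,n_0)$.
\end{itemize}

\begin{proposition}\label{pro:equi}
For every $\varepsilon>0$ there are $k_0,M,K$ with the following property. If $n$ is $(k_0,M,K)$-rich, then at least a proportion $1-2\varepsilon$ of the $\chi\in\cX_m$ of conductor $n$ are good.
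\end{proposition}
\begin{proof}
Put $\cS=\pi\cH$ and $\cS_k=\cS\cap(\pi^k,X^M)M_s(\LO)$. By Proposition~\ref{pro:generic}, we can choose $k_0$ and $M$ so that, for every local type, at least a proportion $1-\varepsilon$ of the cosets of $\cS_{k_0+1}$ consist of matrices $\pi W$ with $W$ good. Let $n$ be rich and take a model over $R_n$ lifting $B_1$.

\emph{Auxiliary variables.} Choose inessential $A_1,\dots,A_J$ over $R_n$ whose forms over $R_0$ include $K$ copies of a spanning set of the inessential forms. Let $\Delta'=(\ZZ/p^m)^J$, with generators $\tau_j$, and put $t_j=(\tau_j-\tau_j^{-1})/4$. Apply to the model the isometry
\[
\prod_j(1+t_jA_j)(1-t_jA_j)^{-1}
\]
over $R_n[\Delta']$. Write the matrix of the resulting Lagrangian as $B=\sum_\tau B(\tau)\tau$, with $\tau\in\Delta_n\times\Delta'$ and $B(\tau)\in M_s(\Lambda)$. It still lifts $B_1$. Its derivative $\beta_j$ over $R_0$ in the direction $\tau_j\mapsto1+\epsilon$ is the form attached to $A_j$.

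Over $\LO$, an inessential endomorphism preserves $Z$ and $V_p+Z$, and acts on their quotient by a scalar. The isometry above therefore changes $D_1$ and $D_2$ only by units. So if $\tilde\chi$ extends $\chi$ to $\Delta_n\times\Delta'$ and $(\tilde\chi(B)-B_1)/\pi$ is good, then $\chi$ is good.

Split the primes of $n_0$ into $k_0-1$ blocks of size $K$. Form a final block from the primes of the $K$ full systems and the $J$ factors of $\Delta'$. Fix the components of $\tilde\chi$ outside the blocks. Choose the other components independently and uniformly, subject to being non-trivial at each prime. This changes neither the local type nor $\chi(p)$. It suffices to show that, for each non-trivial character $\phi$ of the finite group $\cS/\cS_{k_0+1}$,
\begin{equation}\label{eq:weyl}
\mathbb E\,\phi(\tilde\chi(B)-B_1)\longrightarrow0\quad\text{as }K\to\infty,
\end{equation}
uniformly in $n$ and in all choices made.

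\emph{Differencing.} Let $k\le k_0$ be maximal such that $\phi$ is non-trivial on $\cS_k$. Then $\phi_k(w)=\phi(\pi^kw)$ is a non-trivial character of
\[
\{w\in M_s(\Omega/X^M):w^*=(-1)^{k-1}w\}.
\]
Keep the first $k-1$ blocks and the final block, which we number $k$, and condition on the rest. Let $\chi_i,\chi_i'$ be independent copies of the component in block $i$. By $k$ applications of Cauchy--Schwarz, the $2^k$-th power of the absolute value of the average is at most $\mathbb E\,\phi(\nabla)$, where $\nabla$ is the $k$-fold difference
\[
\nabla=\sum_\tau B(\tau)\chi_{\mathrm{rest}}(\tau)\prod_{i=1}^k\big(\chi_i(\tau)-\chi_i'(\tau)\big).
\]
The function $u_i=(\chi_i-\chi_i')/\pi\bmod\pi$ is a homomorphism to $\Fp$ supported on block $i$, and
\[
\nabla\equiv\pi^k\sum_\tau B(\tau)\prod_{i=1}^ku_i(\tau)\pmod{\pi^{k+1}}.
\]
The coordinates of the $u_i$ are independent. Each is the difference of two independent copies of an $\Fp$-valued variable that takes no value with probability more than $1/2$. In particular, the probability that $u_i=0$ for some $i<k$ is at most $k2^{-K}$.

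Fix non-zero $u_1,\dots,u_{k-1}$. For a Hermitian matrix $\beta=\sum_{\tau\in\Delta_{n_0}}\beta(\tau)\tau$ over $R_0$, put
\[
\lambda(\beta)=\phi_k\Big(\sum_\tau\beta(\tau)\prod_{i<k}u_i(\tau)\Big).
\]
This character is non-trivial. Indeed, if $\sigma_i$ is an element of the $i$-th block group with $u_i(\sigma_i)=1$, then $\lambda$ takes the value $\phi_k(w)$ at $w\prod_{i<k}\frac12(\sigma_i-\sigma_i^{-1})$.

Let $x_j$ be the coordinates of $u_k$, where $j$ runs through the final block. Then $\phi(\nabla)=\prod_j\lambda(\beta_j)^{x_j}$. By Proposition~\ref{pro:span}, at least $K$ of the $p$-th roots of unity $\lambda(\beta_j)$ are non-trivial. For each of these, $|\mathbb E\,\lambda(\beta_j)^{x_j}|\le\vartheta$, where $\vartheta<1$ depends only on $p$. Thus
\[
\mathbb E\,\phi(\nabla)\le k2^{-K}+\vartheta^K,
\]
which proves \eqref{eq:weyl}.
\end{proof}

\subsection{Conclusion}
First drop the condition $\chi(p)=1$. The number of characters of conductor $n$ is then $w(n)=\prod_{\ell\mid n}(|\Delta_\ell|-1)$. Extend $w$ by zero to all positive integers. It is multiplicative, supported on squarefree integers and bounded on primes, and by Chebotarev's theorem it has a positive mean value on primes. Wirsing's theorem \cite{wirsing} gives
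\[
\sum_{n\le x}w(n)\sim C\frac{x}{\log x}\prod_{\ell\le x}\Big(1+\frac{w(\ell)}{\ell}\Big),
\]
where $C>0$ depends only on that mean value. Apply this also with finitely many primes removed. It follows that any finitely many of the events $\ell\mid n$ are asymptotically independent, with probabilities $w(\ell)/(\ell+w(\ell))$. So, given a subset of $\cP$ of positive density and any bound, $100\%$ of the characters are ramified at more primes of that subset than the bound.

In particular, the integer $n_0$ in the definition of richness exists and lies in a finite set, outside a set of characters of arbitrarily small upper density. Each value of $n_0$ involves finitely many Chebotarev classes. Hence, for fixed $(k_0,M,K)$, the characters with rich conductor have density one.

The condition $\chi(p)=1$ cuts out a set of positive lower density. To see this, take $\cK=\QQ(\mu_{p^m},p^{1/p})$ in Lemma~\ref{lem:sigma}, and multiply $\sigma$ by an element of $p$-power order that fixes $\mu_{p^m}$ and moves $p^{1/p}$. This gives a set of $\ell\in\cP$ of positive density for which $p$ generates $\Delta_\ell\cong\ZZ/p^m$. Almost all conductors have two such prime factors. For those, $\chi(p)=1$ holds with probability at least $(p^m-2)/(p^m-1)^2$.

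The characters with rich conductor therefore have density one in $\cX_m$ as well. By Proposition~\ref{pro:equi}, so do the good characters. Theorem~\ref{thm:B} now follows from \eqref{eq:good} and Proposition~\ref{pro:Ka}.

In Corollary~\ref{cor}, the theorem shows that (i) implies (iii), and (iii) clearly implies (ii). By \eqref{eq:LD}, $\Theta_\chi\pi^c$ divides $F_2(\chi)$ for every $\chi$. So (ii) implies (i), again by Proposition~\ref{pro:Ka}.

\section{A numerical example}\label{S:ex}

Let $E$ be the curve $53A1$ and let $p\in\{3,5,11\}$. The curve is semistable, so \eqref{Ka} holds. Its discriminant is $-53$, so $\Tam=1$. According to \cite[\S4]{LS}, the module $Y$ is finite, and both $L_p^\circ$ and $L_p^\bullet$ are unit multiples of $X$. Hence $\fL=(X,L_p^\natural(0))$. By Theorem~\ref{thm:A}(c), $\Sel_0(E/\QQ_\cyc)$ is cyclic with trivial $\Gamma$-action, and
\[
\mathrm{ord}_p\Big(a^\circ\frac{dL_p^\circ}{dX}(0)+a^\bullet\frac{dL_p^\bullet}{dX}(0)\Big)=2\,\mathrm{ord}_p\big|\Sel_0(E/\QQ_\cyc)\big| .
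\]

For $\chi\in\cX_m$, (Z1) shows that each $L_p^\star(\chi)$ is a unit multiple of $X$ modulo $\pi$. So each has exactly one zero in the open unit disc. The two zeros coincide for $\chi=1$. By Theorem~\ref{thm:B}, they are distinct for a density one set of $\chi$.

\begin{thebibliography}{99}
\bibitem{BCG} F. Bleher, T. Chinburg, R. Greenberg, M. Kakde, G. Pappas, R. Sharifi and M. Taylor, \emph{Higher Chern classes in Iwasawa theory}, Amer. J. Math. \textbf{142} (2020).
\bibitem{CLW} F. Castella, Z. Liu and X. Wan, \emph{Kato's main conjecture for nonordinary modular forms}, arXiv:2608.29470.
\bibitem{CS} J. Coates and R. Sujatha, \emph{Fine Selmer groups of elliptic curves over $p$-adic Lie extensions}, Math. Ann. \textbf{331} (2005).
\bibitem{eisenbud} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem{GZ} H. Geng and S. Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.
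\bibitem{kataoka1} T. Kataoka, \emph{Equivariant Iwasawa theory for elliptic curves}, Math. Z. \textbf{298} (2021).
\bibitem{kataoka2} T. Kataoka, \emph{Higher codimension Iwasawa theory for elliptic curves with supersingular reduction}, arXiv:2206.02352.
\bibitem{kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).
\bibitem{kobayashi} S. Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003).
\bibitem{KN} D. Kriz and A. C. Nordentoft, \emph{Horizontal $p$-adic $L$-functions}, arXiv:2310.20678.
\bibitem{KP} M. Kurihara and R. Pollack, \emph{Two $p$-adic $L$-functions and rational points on elliptic curves with supersingular reduction}, London Math. Soc. Lecture Note Ser. \textbf{320} (2007).
\bibitem{LL} A. Lei and M. F. Lim, \emph{On fine Selmer groups and signed Selmer groups of elliptic modular forms}, arXiv:2108.06656.
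\bibitem{LP} A. Lei and B. Palvannan, \emph{Codimension two cycles in Iwasawa theory and elliptic curves with supersingular reduction}, Forum Math. Sigma \textbf{7} (2019).
\bibitem{LS} A. Lei and R. Sujatha, \emph{On fine Selmer groups and the greatest common divisor of signed and chromatic $p$-adic $L$-functions}, arXiv:2103.06150.
\bibitem{MR} B. Mazur and K. Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. \textbf{198} (2005).
\bibitem{nekovar} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).
\bibitem{pollack} R. Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. \textbf{118} (2003).
\bibitem{PR} R. Pollack and K. Rubin, \emph{The main conjecture for CM elliptic curves at supersingular primes}, Ann. of Math. \textbf{159} (2004).
\bibitem{PoR} B. Poonen and E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. \textbf{25} (2012).
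\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).
\bibitem{smith} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I}, arXiv:2207.05674.
\bibitem{sprung} F. Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: a pair of main conjectures}, J. Number Theory \textbf{132} (2012).
\bibitem{win} K. Wingberg, \emph{Duality theorems for abelian varieties over $\Zp$-extensions}, Adv. Stud. Pure Math. \textbf{17} (1989).
\bibitem{wirsing} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. \textbf{143} (1961).
\end{thebibliography}

\end{document}
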